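\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsX}{{\boldsymbol{X}}}
\newcommand{\bsy}{{\boldsymbol{y}}}
\newcommand{\bsz}{{\boldsymbol{z}}}
\newcommand{\bsh}{{\boldsymbol{h}}}
\newcommand{\bsm}{{\boldsymbol{m}}}
\newcommand{\bsv}{{\boldsymbol{v}}}
\newcommand{\bsV}{{\boldsymbol{V}}}
\newcommand{\bsnu}{{\boldsymbol{\nu}}}
\newcommand{\bsmu}{{\boldsymbol{\mu}}}
\newcommand{\bsxi}{{\boldsymbol{\xi}}}
\newcommand{\bseta}{{\boldsymbol{\eta}}}
\newcommand{\bszeta}{{\boldsymbol{\zeta}}}
\newcommand{\bspsi}{{\boldsymbol{\psi}}}
\newcommand{\bszero}{{\boldsymbol{0}}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
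\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Dref}{{D_{\rm ref}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cof}{\operatorname{cof}}

\title{Eulerian statistics on random domains\\ at the optimal cubature rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson problem on a domain parameterized by countably many periodic random variables, with fluctuations that decay like $j^{-r}$, $r>1$. Existing higher order cubature results concern the solution pulled back to a reference domain. At a fixed point in space the solution has a kink in the parameters, and weighted averages of $n$ solutions cannot in general converge faster than $n^{-1}$ in $H^1$. We prove that the mean in physical space can nevertheless be recovered from $n$ solutions with error $\calO(n^{-(2r-1)+\delta})$ in $H^1(\bbR^d)$, for every $\delta>0$. In two dimensions the same rate holds in the maximum norm for every moment. The deformations may be large, and the only new hypothesis is a non-degeneracy condition which holds for standard trigonometric models. The exponent is optimal for the underlying class of integrands, even for the simpler task of computing the pulled-back mean. We also obtain the rate $n^{-r+\delta}$ from samples on a rank-1 lattice, and we treat the two-point correlation and the mean Green function.
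\end{abstract}

\section{Introduction}

The shape of a manufactured part or of an imaged object is known only up to some tolerance. A sensor, on the other hand, occupies a fixed position. Predicting its reading requires the statistics of the solution to a partial differential equation (PDE) at a given point of space, including points which lie inside some realizations of the domain and outside others. We call these the \emph{Eulerian} statistics.

The \emph{perturbation approach}, see e.g.~\cite{HSS08}, works in Eulerian coordinates but is limited to small deformations. The \emph{domain mapping approach}~\cite{XT06,CNT16,HPS16} admits large deformations and leads to holomorphic dependence on the parameters, but it does so in Lagrangian coordinates.

To describe the difference, consider the problem
\begin{equation}\label{eq:model}
-\Delta u(\cdot,\bsy)=f\ \text{ in }D(\bsy),\qquad u(\cdot,\bsy)=0\ \text{ on }\partial D(\bsy),
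\end{equation}
where $D(\bsy)$ is the image of a reference domain $\Dref\subset\bbR^d$ under a random map $\bsV(\cdot,\bsy)$. We extend $u$ by zero to $\bbR^d$. Hakula, Harbrecht, Kaarnioja, Kuo, and Sloan~\cite{HHKKS} expand $\bsV$ in the periodic random variables of~\cite{KKS20}. For $p$-summable fluctuations they prove that lattice quasi-Monte Carlo (QMC) rules approximate the mean of $\widehat u:=u\circ\bsV$ at the rate $n^{-1/p}$. For holomorphic integrands of this kind, the sparse grid rules of Zech and Schwab~\cite{ZS20} reach essentially $n^{-(2/p-1)}$. However, $\bbE[\widehat u]$ changes when $\bsV$ is modified in the interior, although the domains remain the same, and it does not determine $\bbE[u]$.

The obstacle to computing $\bbE[u]$ is well known~\cite{MNT13,Sca19,vHS}. When the boundary passes through $\bsx$, the function $\bsy\mapsto u(\bsx,\bsy)$ has a kink and $\nabla u(\bsx,\bsy)$ jumps. This also affects fictitious domain and level set methods~\cite{CK07,Nouy08}. Earlier work has therefore considered regions that are not deformed~\cite{CNT16}, or turned to multilevel Monte Carlo methods~\cite{Sca19} and neural networks~\cite{Sca22}. Preintegration~\cite{GKLS18} removes kinks when the variables range over the whole real line, but for bounded variables the smoothing is limited~\cite{GKS10}. One can also transport a surrogate of $\widehat u$ to physical space. The triangle inequality then gives the approximation rate of the surrogate, which for holomorphic classes is at best $n^{-(1/p-1/2)}$, see~\cite{ADM24}. To our knowledge, no better deterministic rate has been proved for the Eulerian mean.

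We show that passing to physical space costs nothing in the rate. Write $r=1/p$. We approximate $\widehat u$ by a sparse polynomial built from $n$ solutions and take the Eulerian mean $\overline u_n$ of this polynomial. Under a non-degeneracy condition on the fluctuations, we prove that
\begin{equation}\label{eq:headline}
\|\bbE[u]-\overline u_n\|_{H^1(\bbR^d)}\le C_\delta\,n^{-(2r-1)+\delta}\qquad\text{for every }\delta>0 .
\end{equation}
The exponent is twice the best approximation exponent, and it is the optimal exponent for plain integration. The condition holds for the model used in the experiments of~\cite{HHKKS}. For that model we show that the postprocessing needs a number of operations proportional to $n$ per spatial point, followed by a one-dimensional integral.

The reason for~\eqref{eq:headline} is that the position of a material point carries little information about any one high frequency variable. A change of that variable can be undone by small changes of other variables. Since the variables are periodic, we can exploit this by integrating by parts on the torus. We do so for arbitrarily many variables at once, with constants that grow slowly enough for a dimension-independent rate.

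Several ingredients have a history. The integration by parts is in the spirit of Malliavin calculus and its use for discontinuous payoffs~\cite{FLLLT99}. Interpolating the smooth factor of an integrand and integrating the rough factor exactly is the principle of product integration~\cite{SS78}; see~\cite{WGMZ} for a sparse grid version. The coefficient estimates follow~\cite{CCS15}. The observation that the rate doubles when linear terms are suppressed is due to~\cite{ZS20}, where those terms vanish by symmetry. Here they do not vanish, and our main task is to show that they are quadratically small.

Section~\ref{sec:2} sets out the problem and the assumptions. Section~\ref{sec:3} contains the regularity analysis, and Section~\ref{sec:4} gives the upper and lower error bounds. Examples and the evaluation of $\overline u_n$ are discussed in Section~\ref{sec:5}, and Section~\ref{sec:6} concludes. Two technical lemmata are proved in Appendix~\ref{sec:tech}.

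\section{Problem formulation}\label{sec:2}

\subsection{Notations}

Let $U:=[0,1]^{\bbN}$ carry the uniform product measure, with expectation $\bbE$, and put $\xi_j:=\sin(2\pi y_j)$. Let $\Dref\subset\bbR^d$, $d\ge2$, be a bounded Lipschitz domain. We write $\bsX$ for reference points and $\bsx$ for physical points.

The set of finitely supported multi-indices is $\mathscr F$. For $\bsnu\in\mathscr F$, or for an integer vector, we write $k(\bsnu):=|\supp(\bsnu)|$, abbreviated to $k$ when there is no ambiguity. Empty products and $0^0$ equal $1$.

For $1\le q<\infty$, with conjugate exponent $q'$, the pair $(\calX,\calY)$ denotes either
\[
\big(L^q(\Dref),L^q(\bbR^d)\big)\qquad\text{or}\qquad\big(W_0^{1,q}(\Dref),W^{1,q}(\bbR^d)\big),
\]
with complex scalars. Generic constants $C$ and $c$ may depend on the problem data and on fixed exponents. They never depend on a multi-index, the number of samples, the truncation dimension, or the finite element space.

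\subsection{Parameterization of domain uncertainty}

As in~\cite{HHKKS}, let
\[
\bsV(\bsX,\bsy):=\bsX+\frac1{\sqrt6}\sum_{j\ge1}\xi_j\,\bspsi_j(\bsX),\qquad D(\bsy):=\bsV(\Dref,\bsy),
\]
and let $J$ be the Jacobian matrix of $\bsV$ with respect to $\bsX$. For $\bseta\in\bbR^d$, let $c_M(\bsX,\bseta)$ be the $M$th largest of the numbers $|\bseta\cdot\bspsi_i(\bsX)|$, $i\ge1$. We make the following assumptions.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A1} Each $\bsV(\cdot,\bsy)$ is a bi-Lipschitz map onto its image. Almost everywhere, $\det J>0$ and the singular values of $J$ lie in an interval $[\sigma_{\min},\sigma_{\max}]\subset(0,\infty)$ independent of $\bsy$.
\item\label{A2} For some $r>1$ we have $\|\bspsi_j\|_{W^{1,\infty}(\Dref)}\le Cj^{-r}$.
\item\label{A3} The source $f$ is analytic near the closure of $\bigcup_{\bsy}D(\bsy)$.
\item\label{A4} There are $\kappa\in[1,2r-1)$ and $C_*\ge1$ such that, for almost every $\bsX$, all $\bseta\in\bbR^d$ and all $j,M\in\bbN$ with $C_*M^\kappa j^{-r}<1$,
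\[
|\bseta\cdot\bspsi_j(\bsX)|\le C_*M^\kappa j^{-r}\,c_M(\bsX,\bseta).
\]
\end{enumerate}
The hypotheses of~\cite{HHKKS} imply \ref{A2} with $r=1/p$. Assumption~\ref{A4} is the non-degeneracy condition. It says that, at each point, a late fluctuation can be imitated by small multiples of other fluctuations, even after any $M-1$ of them have been removed.

\emph{Remark.} Suppose that for some $\beta\ge r$ and some function $N(\bsX,\bseta)\ge0$,
\begin{equation}\label{eq:suff}
|\bseta\cdot\bspsi_j(\bsX)|\le Cj^{-\beta}N(\bsX,\bseta),\qquad c_M(\bsX,\bseta)\ge cM^{-\beta}N(\bsX,\bseta).
\end{equation}
Then \ref{A4} holds with $\kappa=r$. The function $N$ may vanish, so parts of the boundary may be fixed and the displacement may be confined to one direction.

\subsection{The variational formulation and the Eulerian mean}

Put $A:=(J^{\rm T}J)^{-1}\det J$ and $f_{\rm ref}:=(f\circ\bsV)\det J$. The pullback $\widehat u(\cdot,\bsy)\in H_0^1(\Dref)$ of the solution to~\eqref{eq:model} satisfies
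\begin{equation}\label{eq:weak}
\int_\Dref A\nabla\widehat u\cdot\nabla v\,\rd\bsX=\int_\Dref f_{\rm ref}\,v\,\rd\bsX\qquad\text{for all }v\in H_0^1(\Dref).
\end{equation}
For a bounded measurable function $F:U\to\calX$ we define its \emph{Eulerian mean}
\[
(\calM F)(\bsx):=\bbE\big[F(\bsV^{-1}(\bsx,\bsy),\bsy)\big],
\]
where the integrand is zero if $\bsx\notin D(\bsy)$. Thus $\bbE[u]=\calM\widehat u$. By~\ref{A1},
\begin{equation}\label{eq:Mbounded}
\|\calM F\|_\calY\le C\sup_{\bsy\in U}\|F(\cdot,\bsy)\|_\calX .
\end{equation}
With $\cof J:=J^{-\rm T}\det J$, a change of variables gives, for $g\in C_c^\infty(\bbR^d)$,
\begin{align}
\int_{\bbR^d}(\calM F)\,g\,\rd\bsx&=\int_\Dref\bbE\big[F\,\det J\;g(\bsV)\big]\,\rd\bsX,\label{eq:dual0}\\
\int_{\bbR^d}\nabla(\calM F)\,g\,\rd\bsx&=\int_\Dref\bbE\big[(\cof J)\nabla F\;g(\bsV)\big]\,\rd\bsX.\label{eq:dual1}
\end{align}
The second formula applies when $\calX=W_0^{1,q}(\Dref)$. To estimate $\calM F$ in $\calY$, we must bound these expressions without using any derivative of $g$.

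\section{Parametric regularity}\label{sec:3}

The analysis has two independent parts.
\begin{itemize}
\item Lemmata~\ref{lem:holo} and~\ref{lem:coef} show that a variable $y_j$ contributes a factor of order $j^{-r}$ to the expansion coefficients of $\widehat u$.
\item Lemmata~\ref{lem:ibp} and~\ref{lem:point} lead to the key estimate, Theorem~\ref{thm:key}. It shows that the Eulerian mean supplies a second factor of order $j^{-r}$ for each variable that enters with mean zero.
\end{itemize}

\subsection{Parametric regularity of the pulled-back solution}

For a fixed $\varepsilon>0$, let
\[
\mathscr O:=\Big\{\bszeta\in\mathbb C^{\bbN}:\sum_{j\ge1}j^{-r}\operatorname{dist}(\zeta_j,[-1,1])<\varepsilon\Big\}.
\]
We write $F\in\calH(\calX)$ if $F(\bsy)=\widetilde F(\bsxi)$, where $\widetilde F:\mathscr O\to\calX$ is bounded, holomorphic in each variable, and continuous on $[-1,1]^{\bbN}$ in the product topology. We put $\|F\|_\calH:=\sup_{\mathscr O}\|\widetilde F\|_\calX$. The next result is standard, cf.~\cite{CNT16,HPS16}.

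\begin{lemma}\label{lem:holo}
Assume {\rm\ref{A1}--\ref{A3}}. If $\varepsilon$ is small enough, then $\widehat u\in\calH(H_0^1(\Dref))$, and $\widehat u\in\calH(W_0^{1,q}(\Dref))$ for some $q>2$. The Galerkin solutions $\widehat u_h$ of~\eqref{eq:weak} in fixed subspaces of $H_0^1(\Dref)$ belong to $\calH(H_0^1(\Dref))$ with uniformly bounded norms.
\end{lemma}

\begin{proof}
Replace $\bsxi$ by $\bszeta\in\mathscr O$ in the definitions of $\bsV$, $J$, $A$ and $f_{\rm ref}$. By~\ref{A2}, $\bsV$ and $J$ differ by at most $C\varepsilon$ in $L^\infty$ from their values at the nearest point of $[-1,1]^{\bbN}$. For small $\varepsilon$, the functions $A$ and $f_{\rm ref}$ are therefore well defined, holomorphic in each variable, and within $C\varepsilon$ of their values at that point. They are also continuous on $[-1,1]^{\bbN}$.

For real parameters, the operators $-\nabla\cdot A\nabla$ and their Galerkin restrictions have uniformly bounded inverses by the Lax--Milgram lemma. By~\cite{Gro89} there is a $q>2$, depending only on $\Dref$ and the ellipticity bounds, such that the inverses are also uniformly bounded from $W^{-1,q}$ to $W_0^{1,q}$. A Neumann series extends these bounds to $\mathscr O$. Inversion preserves holomorphy and continuity.
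\end{proof}

We use the following interpolation operators on $[-1,1]$:
\[
I_0v:=v(0),\qquad (I_1v)(\xi):=v(0)+(v(1)-v(0))\,\xi,
\]
and, for $m\ge2$, interpolation $I_m$ at the $m+1$ Chebyshev nodes. Put $\Delta_0:=I_0$ and $\Delta_m:=I_m-I_{m-1}$. Then $\Delta_m$ uses at most $2m+1$ nodes, annihilates polynomials of degree less than $m$, and has norm at most $3(m+1)$ for the maximum norm. Note that $\Delta_1v$ is a multiple of $\xi$.

For $\bsnu\in\mathscr F$ let $\Delta_\bsnu F:=(\bigotimes_j\Delta_{\nu_j})\widetilde F$. This is a polynomial in the variables $\xi_j$ with $j\in\supp(\bsnu)$. For a finitely supported integer vector $\bsh$ let $F_\bsh:=\bbE[F\re^{-2\pi\ri\bsh\cdot\bsy}]$.

\begin{lemma}\label{lem:coef}
For $F\in\calH(\calX)$,
\begin{align*}
\sup_{\bsy\in U}\|\Delta_\bsnu F\|_\calX&\le C^{k}\,\|F\|_\calH\prod_{j\in\supp(\bsnu)}(kj^{-r})^{\min(\nu_j,2)}\,\re^{-\sqrt{\nu_j}},\\
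\|F_\bsh\|_\calX&\le C^{k}\,\|F\|_\calH\prod_{j\in\supp(\bsh)}kj^{-r}\,\re^{-\sqrt{|h_j|}} .
\end{align*}
\end{lemma}

\begin{proof}
Let $T$ be the support and assume $k=|T|\ge1$. Put
\[
\rho_0:=1+\frac{\varepsilon}{3\sum_{i\ge1}i^{-r}},\qquad \rho_j:=\rho_0+\frac{\varepsilon j^r}{3k}\quad\text{for }j\in T.
\]
The Bernstein ellipse with parameter $\rho$ lies within distance $\rho-1$ of $[-1,1]$, and $\sum_{j\in T}j^{-r}(\rho_j-1)<\varepsilon$. Hence $\widetilde F$ is holomorphic and bounded on the product of these ellipses, for any real values of the other variables. Shifting contours gives $\|F_\bsh\|_\calX\le\|F\|_\calH\prod_{j\in T}\rho_j^{-|h_j|}$.

Similarly, set the variables outside $T$ to zero and expand $\widetilde F$ in Chebyshev polynomials. The coefficient with index $\bsmu$ is bounded by $2^k\|F\|_\calH\prod_{j\in T}\rho_j^{-\mu_j}$. Only terms with $\bsmu\ge\bsnu$ survive the application of $\Delta_\bsnu$, so
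\[
\sup_{\bsy}\|\Delta_\bsnu F\|_\calX\le\|F\|_\calH\prod_{j\in T}\frac{6(\nu_j+1)}{1-\rho_0^{-1}}\,\rho_j^{-\nu_j}.
\]
Use $\rho_j^{-1}\le Ckj^{-r}$ for one or two of the powers of $\rho_j^{-1}$, and $\rho_j^{-1}\le\rho_0^{-1}$ for the others. Both claims follow since $(m+1)\rho_0^{-m}\le C\re^{-\sqrt m}$.
\end{proof}

\subsection{Integration by parts on the torus}

In this subsection we fix a point $\bsX$ at which \ref{A4} holds. We abbreviate $\bsv_j:=\bspsi_j(\bsX)/\sqrt6$, so that $\bsV=\bsX+\sum_j\xi_j\bsv_j$. We also fix an integer $B>2(d+1)q$.

The first lemma removes a derivative from a test function. It uses $B$ different representations of the same direction, because any single one degenerates where a cosine vanishes.

\begin{lemma}\label{lem:ibp}
Let $E_1,\dots,E_B\subset\bbN$ be disjoint nonempty sets with at most $d+1$ elements each. Suppose that
\[
\bsv=\sum_{i\in E_b}\lambda_i\bsv_i\quad\text{and}\quad\sum_{i\in E_b}|\lambda_i|\le\lambda\qquad\text{for }b=1,\dots,B.
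\]
Then there is a function $R$ of the variables $y_i$, $i\in\bigcup_bE_b$, with $\|R\|_{L^q(U)}\le C\lambda$ and
\[
\bbE\big[H\,(\bsv\cdot\nabla g)(\bsV)\big]=\bbE\big[H\,R\,g(\bsV)\big]
\]
for all $g\in C_c^\infty(\bbR^d)$ and all integrable $H$ that do not depend on these variables.
\end{lemma}

\begin{proof}
Put $\chi_i:=\cos(2\pi y_i)$, $\omega_b:=\prod_{i\in E_b}\chi_i^2$ and $Z:=\sum_b\omega_b$. Since $\partial_{y_i}[g(\bsV)]=2\pi\chi_i(\bsv_i\cdot\nabla g)(\bsV)$, we have for $\epsilon>0$
\[
\frac{Z}{Z+\epsilon}\,(\bsv\cdot\nabla g)(\bsV)=\sum_{b=1}^B\sum_{i\in E_b}\frac{\lambda_i}{2\pi}\,\frac{\omega_b/\chi_i}{Z+\epsilon}\;\partial_{y_i}[g(\bsV)].
\]
The coefficients on the right are smooth and periodic. Multiply by $H$, take expectations and integrate by parts. The right-hand side becomes $\bbE[HR_\epsilon\,g(\bsV)]$, where
\[
R_\epsilon=\sum_{b=1}^B\sum_{i\in E_b}\lambda_i\,\xi_i\,\frac{\omega_b/\chi_i^2}{Z+\epsilon}\Big(1-\frac{2\omega_b}{Z+\epsilon}\Big),\qquad |R_\epsilon|\le\frac{B\lambda}{Z}.
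\]
For $0<t<1$ we have $\mathbb P(|\chi_i|<t)\le t$, and hence $\mathbb P(\omega_b<t)\le(d+1)\,t^{1/(2d+2)}$. The $\omega_b$ are independent, so
\[
\mathbb P(Z<t)\le(d+1)^B\,t^{B/(2d+2)} .
\]
By the choice of $B$, we obtain $\|Z^{-1}\|_{L^q(U)}\le C$. Since $H$ and $Z$ are independent, we may let $\epsilon\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:point}
Assume {\rm\ref{A2}} and {\rm\ref{A4}}. Let $S\subseteq T\subset\bbN$ be finite sets. For $j\in S$ let $\varphi_j$ be a continuous function on $[0,1]$ with $|\varphi_j|\le1$ and mean zero. Let $P\in L^q(U)$ depend only on the variables with indices in $T\setminus S$. Then, for $g\in C_c^\infty(\bbR^d)$,
\[
\Big|\bbE\Big[P\,g(\bsV)\prod_{j\in S}\varphi_j(y_j)\Big]\Big|\le\|P\|_{L^q(U)}\,\|g(\bsV)\|_{L^{q'}(U)}\prod_{j\in S}\big(C|T|^\kappa j^{-r}\big),
\]
with $C$ independent of $\bsX$.
\end{lemma}

\begin{proof}
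We may assume $S\ne\varnothing$. Put
\[
M:=(2+B(d+1))|T|,\qquad\lambda^{(j)}:=C_*M^\kappa j^{-r},\qquad S':=\{j\in S:\lambda^{(j)}<1\}.
\]
For $j\in S'$, the primitive $\Phi_j(y):=\int_0^y\varphi_j$ vanishes at $0$ and $1$ and satisfies $|\Phi_j|\le1/2$. Put $\widetilde\varphi_j(y):=-2\pi\cos(2\pi y)\Phi_j(y)$ for $j\in S'$, and $\widetilde\varphi_j:=\varphi_j$ for $j\in S\setminus S'$. Integrating by parts once in each $y_j$, $j\in S'$, we find that the expectation in the lemma equals
\begin{equation}\label{eq:afteribp}
\bbE\Big[P\,\prod_{j\in S}\widetilde\varphi_j(y_j)\;\Big(\prod_{j\in S'}(\bsv_j\cdot\nabla)\,g\Big)(\bsV)\Big].
\end{equation}
If $\bsv_j=\bszero$ for some $j\in S'$, this vanishes and we are done. Assume otherwise.

Let $j\in S'$ and let $E\subset\bbN$ have fewer than $M$ elements. By~\ref{A4},
\[
|\bseta\cdot\bsv_j|\le\lambda^{(j)}\max_{i\notin E}|\bseta\cdot\bsv_i|\qquad\text{for all }\bseta\in\bbR^d.
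\]
The set $\{\pm\bsv_i:i\notin E\}\cup\{\bszero\}$ is compact, and so is its convex hull. By the separation theorem, $\bsv_j/\lambda^{(j)}$ lies in this hull. By Carath\'eodory's theorem, $\bsv_j$ is a combination of at most $d+1$ vectors $\bsv_i$, $i\notin E$, with coefficients whose absolute sum is at most $\lambda^{(j)}$.

Apply this observation $B$ times for each $j\in S'$. Each time, let $E$ consist of $T$ and all indices selected so far, so that $|E|\le|T|+B(d+1)|S|<M$. We obtain $B$ representations of each $\bsv_j$. All their index sets are disjoint from each other and from $T$.

We can therefore use Lemma~\ref{lem:ibp} to remove the derivatives in~\eqref{eq:afteribp} one after another. The result is $\bbE[P\,W\,g(\bsV)]$, where
\[
W:=\prod_{j\in S}\widetilde\varphi_j(y_j)\prod_{j\in S'}R_j,\qquad\|R_j\|_{L^q(U)}\le C\lambda^{(j)} .
\]
The function $P$ and the factors of $W$ depend on disjoint sets of variables. Since $\lambda^{(j)}\ge1$ for $j\in S\setminus S'$, we get
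\[
\|PW\|_{L^q(U)}\le\|P\|_{L^q(U)}\prod_{j\in S}\big(C\lambda^{(j)}\big).
\]
H\"older's inequality completes the proof.
\end{proof}

\subsection{Parametric regularity of the Eulerian mean}

\begin{theorem}\label{thm:key}
Assume {\rm\ref{A1}}, {\rm\ref{A2}} and {\rm\ref{A4}}. Let $S$, $T$ and $\varphi_j$ be as in Lemma~\ref{lem:point}, and put $k:=|T|$. Let $P:U\to\calX$ be continuous and depend only on the variables with indices in $T\setminus S$. Then
\[
\Big\|\calM\Big(P\prod_{j\in S}\varphi_j(y_j)\Big)\Big\|_\calY\le C^{k+1}\,\sup_{\bsy\in U}\|P(\cdot,\bsy)\|_\calX\prod_{j\in S}k^\kappa j^{-r}.
\]
\end{theorem}

\begin{proof}
For $k=0$ this is~\eqref{eq:Mbounded}, so let $k\ge1$. By~\eqref{eq:dual0}, \eqref{eq:dual1} and duality, it suffices to bound
\begin{equation}\label{eq:tobound}
\int_\Dref\bbE\Big[Q\,P'\,g(\bsV)\prod_{j\in S}\varphi_j(y_j)\Big]\,\rd\bsX\qquad\text{for }\|g\|_{L^{q'}(\bbR^d)}\le1 .
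\end{equation}
Here $P'$ is $P$ or one of its first spatial derivatives, and $Q$ is $\det J$ or an entry of $\cof J$. By multilinearity and~\ref{A2},
\[
Q=\sum_{e=0}^d\ \sum_{i_1,\dots,i_e\ge1}Q_{i_1,\dots,i_e}(\bsX)\,\xi_{i_1}\cdots\xi_{i_e},\qquad|Q_{i_1,\dots,i_e}|\le C\,(i_1\cdots i_e)^{-r}.
\]
Fix one monomial and put $E:=\{i_1,\dots,i_e\}$. Absorb the monomial and the factors $\varphi_j$, $j\in S\cap E$, into $P'$. Apply Lemma~\ref{lem:point} with the sets $S\setminus E$ and $T\cup E$, noting that $|T\cup E|\le(d+1)k$. Then integrate over $\bsX$. By~\ref{A1} we have $\|g(\bsV)\|_{L^{q'}(\Dref\times U)}\le C$, so H\"older's inequality bounds the contribution of the monomial to~\eqref{eq:tobound} by
\[
C\sup_\bsy\|P\|_\calX\;(i_1\cdots i_e)^{-r}\prod_{j\in S\setminus E}\gamma_j,\qquad\gamma_j:=C_1k^\kappa j^{-r},
\]
for some constant $C_1\ge1$.

The missing factors $\gamma_j$, $j\in S\cap E$, are supplied by the coefficient, because $j^{-r}\le\gamma_j$. Precisely, put $\beta_i:=1$ for $i\in S$ and $\beta_i:=i^{-r}$ otherwise. Then
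\[
(i_1\cdots i_e)^{-r}\prod_{j\in S\setminus E}\gamma_j\le\beta_{i_1}\cdots\beta_{i_e}\prod_{j\in S}\gamma_j .
\]
Since $\sum_i\beta_i\le k+C$, the sum over all monomials contributes a factor at most $(d+1)(k+C)^d$, which is bounded by $C^k$.
\end{proof}

\section{Error analysis}\label{sec:4}

Throughout Subsections~\ref{sec:dim}--\ref{sec:qmc} we assume \ref{A1}, \ref{A2} and \ref{A4}. Define
\begin{equation}\label{eq:w}
w_\bsnu:=\prod_{j\in\supp(\bsnu)}k^{1+\kappa}j^{-2r}\re^{-\sqrt{\nu_j}},\qquad\Lambda_\tau:=\{\bsnu\in\mathscr F:w_\bsnu\ge\tau\},
\end{equation}
for $0<\tau\le1$. Since $\kappa<2r-1$, we can fix an exponent
\begin{equation}\label{eq:t}
\frac1{2r}<t<\frac1{1+\kappa}.
\end{equation}
By Lemma~\ref{lem:sum}, the series $\sum_\bsnu K^kw_\bsnu^t\prod_j(1+\nu_j)^2$ converges for every $K\ge1$. Hence
\begin{equation}\label{eq:stechkin}
\sum_{\bsnu\in\Lambda_\tau}K^k\prod_{j\ge1}(1+\nu_j)^2\le C\tau^{-t},\qquad\sum_{\bsnu\notin\Lambda_\tau}K^kw_\bsnu\le C\tau^{1-t}.
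\end{equation}
A product of $k$ distinct positive integers is at least $k!\ge(k/\re)^k$. Applying this to the support, with and without one index $j$, we see that every $\bsnu\in\Lambda_\tau$ and $j\in\supp(\bsnu)$ satisfy
\begin{equation}\label{eq:size}
k^k\le C\tau^{-a},\qquad\nu_j\le C\log^2(2/\tau),\qquad j\le C\tau^{-1/(2r)},
\end{equation}
where $a:=2/(2r-1-\kappa)$.

\subsection{Dimension truncation error}\label{sec:dim}

Let $F_s(\bsy):=F(y_1,\dots,y_s,0,0,\dots)$.

\begin{theorem}\label{thm:dim}
Let $F\in\calH(\calX)$. Then
\begin{equation}\label{eq:term}
\|\calM\Delta_\bsnu F\|_\calY\le C^{k+1}w_\bsnu\|F\|_\calH,\qquad\calM F=\sum_{\bsnu\in\mathscr F}\calM\Delta_\bsnu F,
\end{equation}
with absolute convergence in $\calY$, and $\|\calM(F-F_s)\|_\calY\le Cs^{1-2r}\|F\|_\calH$.
\end{theorem}

\begin{proof}
Let $T:=\supp(\bsnu)$ and $S:=\{j:\nu_j=1\}$. Then $\Delta_\bsnu F=P\prod_{j\in S}\xi_j$, where $P$ is obtained by setting $\xi_j=1$ for $j\in S$. Combine Lemma~\ref{lem:coef} with Theorem~\ref{thm:key}. An index $j\in S$ contributes $kj^{-r}\cdot k^\kappa j^{-r}$, and an index $j\in T\setminus S$ contributes $(kj^{-r})^2$. As $\kappa\ge1$, this proves the inequality in~\eqref{eq:term}. Absolute convergence follows from~\eqref{eq:stechkin}.

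Tensor product Chebyshev interpolants of $F_s$ converge uniformly. Thus $F_s$ is the sum of the $\Delta_\bsnu F$ with $\supp(\bsnu)\subseteq\{1,\dots,s\}$. Moreover, $F_s\to F$ uniformly, by continuity on the compact set $[-1,1]^{\bbN}$. In view of~\eqref{eq:Mbounded}, the expansion in~\eqref{eq:term} follows.

Finally, for each $j$ we count the choices of the other $k-1$ indices as in the proof of Lemma~\ref{lem:sum}. This gives
\[
\sum_{\bsnu:\,\nu_j\ne0}\big(C^{k+1}j^{2r}w_\bsnu\big)^t\le\sum_{k\ge1}\frac{K^k\,k^{(1+\kappa)tk}}{(k-1)!}<\infty,
\]
with $K$ independent of $j$. Since $t<1$, we deduce that $\sum_{\nu_j\ne0}C^{k+1}w_\bsnu\le Cj^{-2r}$. Summing over $j>s$ proves the last claim.
\end{proof}

\subsection{Sparse grid cubature error}\label{sec:sparse}

Define $\calI_\tau F:=\sum_{\bsnu\in\Lambda_\tau}\Delta_\bsnu F$. Its nodes depend only on $r$, $\kappa$ and $\tau$, and each node has finitely many nonzero coordinates.

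\begin{theorem}\label{thm:sparse}
The operator $\calI_\tau$ uses at most $C\tau^{-t}$ values of $F$, and
\[
\|\calM F-\calM\calI_\tau F\|_\calY\le C\tau^{1-t}\|F\|_\calH\qquad\text{for all }F\in\calH(\calX).
\]
Consequently, for every $\delta>0$ and $n\in\bbN$ there is an operator $\calI^{(n)}$, using at most $n$ values, such that
\[
\|\calM F-\calM\calI^{(n)}F\|_\calY\le C\,n^{-(2r-1)+\delta}\,\|F\|_\calH\qquad\text{for all }F\in\calH(\calX).
\]
\end{theorem}

\begin{proof}
The operator $\Delta_\bsnu$ uses at most $\prod_j(2\nu_j+1)$ values. Both bounds thus follow from~\eqref{eq:term} and~\eqref{eq:stechkin}. Choose $t$ with $1/t>2r-\delta$, and take $\calI^{(n)}:=\calI_\tau$ with $\tau:=(C/n)^{1/t}$. For the finitely many $n$ with $\tau>1$, take $\calI^{(n)}:=0$.
\end{proof}

\subsection{Quasi-Monte Carlo cubature error}\label{sec:qmc}

Lattice samples of the kind used in~\cite{HHKKS} can also be postprocessed, with essentially the rate proved there for the pulled-back mean. Let $n$ be prime, $s:=n$ and $\tau:=n^{-2r}$. For $\bsz\in\{0,\dots,n-1\}^s$ put $\bsy^{(i)}:=(i\bsz\bmod n)/n$. For $\bsh\in\bbZ^s$, let $w_\bsh$ be given by~\eqref{eq:w} with $\nu_j=|h_j|$. We use the lattice approximation, cf.~\cite{KSW06},
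\[
\mathcal L_\bsz F:=\sum_{\bsh\in\bbZ^s:\,w_\bsh\ge\tau}\Big(\frac1n\sum_{i=1}^nF_s(\bsy^{(i)})\,\re^{-2\pi\ri\bsh\cdot\bsy^{(i)}}\Big)\re^{2\pi\ri\bsh\cdot\bsy}.
\]

\begin{theorem}\label{thm:lattice}
Suppose that {\rm\ref{A4}} holds with $\kappa=r$, and let $\delta>0$. For at least half of all generating vectors $\bsz$,
\[
\|\calM F-\calM\mathcal L_\bsz F\|_\calY\le C\,n^{-r+\delta}\,\|F\|_\calH\qquad\text{for all }F\in\calH(\calX).
\]
\end{theorem}

\begin{proof}
Let $\|F\|_\calH\le1$. By Theorem~\ref{thm:dim} we may replace $F$ by $F_s$, at the cost of an error $Cn^{1-2r}\le Cn^{-r}$. For a sufficiently large constant $K$, put
\[
v_\bsh:=K^k\prod_{j\in\supp(\bsh)}kj^{-r}\re^{-\sqrt{|h_j|}},\qquad\gamma_\bsh:=K^{k+1}\prod_{j\in\supp(\bsh)}k^rj^{-r}.
\]
Then $\|F_\bsh\|_\calX\le v_\bsh$ by Lemma~\ref{lem:coef}. Theorem~\ref{thm:key} with $S=T=\supp(\bsh)$ gives $\|\calM(\phi\,\re^{2\pi\ri\bsh\cdot\bsy})\|_\calY\le\gamma_\bsh\|\phi\|_\calX$ for $\phi\in\calX$.

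Since $v_\bsh\gamma_\bsh=K^{2k+1}w_\bsh$, the omitted frequencies contribute at most $C\tau^{1-t}\le Cn^{-r}$. Here we used~\eqref{eq:stechkin} and $t<1/2$. The aliasing error in the retained frequencies is at most
\[
\mathcal E(\bsz):=\sum_{w_\bsh\ge\tau}\gamma_\bsh\sum_{\substack{\bsm\in\bbZ^s\setminus\{\bszero\}\\ \bsm\cdot\bsz\equiv0\ (\mathrm{mod}\ n)}}v_{\bsh+\bsm}.
\]
Let $\eta\in(0,r-1)$ and $\lambda:=(1+\eta)/r$. By Lemma~\ref{lem:sum}, the sum $\sum_\bsh v_\bsh^\lambda$ is bounded independently of $s$.

If $\bsm\notin n\bbZ^s$, the congruence holds for a fraction $1/n$ of all $\bsz$. If $\bsm\in n\bbZ^s\setminus\{\bszero\}$ and $n$ is large, then $\bsh+\bsm$ has a component of modulus at least $n/2$, by~\eqref{eq:size}. Extracting half of the corresponding exponential factor shows that the sum of $v^\lambda$ over such vectors is at most $C\re^{-c\sqrt n}\le C/n$. As $\lambda<1$, the average of $\mathcal E(\bsz)^\lambda$ is therefore at most
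\[
\frac Cn\sum_{w_\bsh\ge\tau}\gamma_\bsh^\lambda\le\frac Cn\sum_{\bsh}\gamma_\bsh^\lambda\Big(\frac{w_\bsh}{\tau}\Big)^{\eta}\Big(\frac{C\tau^{-a}}{k^k}\Big)^{(r+3)\eta},
\]
where we used~\eqref{eq:size} again. In the last sum, the exponent of $k^k$ is
\[
r\lambda+(1+r)\eta-(r+3)\eta=1-\eta,
\]
and the exponent of each $j$ is below $-1$. Lemma~\ref{lem:sum} bounds the average by $Cn^{-1+C'\eta}$, where $C':=2r(1+a(r+3))$. By Markov's inequality, at least half of all $\bsz$ satisfy $\mathcal E(\bsz)\le Cn^{-(1-C'\eta)/\lambda}$. It remains to choose $\eta$ small.
\end{proof}

\subsection{Overall error estimate}

The \emph{two-point version} of \ref{A4} is the same condition for the fluctuations $(\bspsi_j(\bsX),\bspsi_j(\bsX'))\in\bbR^{2d}$ on $\Dref\times\Dref$. Let $\calM_2$ be the Eulerian mean for this product geometry.

\begin{theorem}\label{thm:main}
Assume {\rm\ref{A1}--\ref{A4}} and let $\delta>0$. Let $\calI^{(n)}$ be as in Theorem~\ref{thm:sparse}, and put $e_n:=n^{-(2r-1)+\delta}$.
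\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\widehat u_h$ be the Galerkin solution of~\eqref{eq:weak} in a finite element space, or $\widehat u_h=\widehat u$. Then
\[
\big\|\bbE[u]-\calM\calI^{(n)}\widehat u_h\big\|_{H^1(\bbR^d)}\le C\Big(e_n+\sup_{\bsy\in U}\|\widehat u-\widehat u_h\|_{H_0^1(\Dref)}\Big).
\]
The same holds with $L^2$ norms on both sides.
\item If $d=2$, then for each fixed $m\in\bbN$,
\[
\sup_{\bsx\in\bbR^2}\big|\bbE[u(\bsx,\cdot)^m]-\calM\calI^{(n)}(\widehat u^{\,m})(\bsx)\big|\le Ce_n .
\]
\item If the two-point version of {\rm\ref{A4}} holds with the same $\kappa$, then
\[
\big\|\bbE[u\otimes u]-\calM_2\calI^{(n)}(\widehat u\otimes\widehat u)\big\|_{L^2(\bbR^{2d})}\le Ce_n .
\]
If in addition $d\le3$, let $G$ be the Dirichlet Green function of $D(\bsy)$, extended by zero, and let $\widehat G$ be its pullback. Then
\[
\|\bbE[G]-\calM_2\calI^{(n)}\widehat G\|_{L^2(\bbR^{2d})}\le Ce_n .
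\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), write the error as $\calM(\widehat u-\widehat u_h)+\calM(\widehat u_h-\calI^{(n)}\widehat u_h)$. Apply~\eqref{eq:Mbounded} to the first term, and Lemma~\ref{lem:holo} and Theorem~\ref{thm:sparse} to the second.

For (ii), take $q>2$ from Lemma~\ref{lem:holo}. In two dimensions $W_0^{1,q}(\Dref)$ is an algebra, so $\widehat u^{\,m}\in\calH(W_0^{1,q}(\Dref))$. Apply Theorem~\ref{thm:sparse} and the embedding of $W^{1,q}(\bbR^2)$ into the bounded continuous functions.

For (iii), apply Theorem~\ref{thm:sparse} in dimension $2d$ with $\calX=L^2(\Dref\times\Dref)$. Clearly $\widehat u\otimes\widehat u\in\calH(\calX)$. The function $\widehat G$ is the kernel of $(-\nabla\cdot A\nabla)^{-1}$. By the proof of Lemma~\ref{lem:holo}, this operator is bounded and holomorphic on $\mathscr O$, and continuous on $[-1,1]^{\bbN}$, as a map from $H^{-1}$ to $H_0^1$. For $d\le3$ the operator $(-\Delta)^{-1/2}$ on $L^2(\Dref)$ lies in the Schatten class of order $4$. Hence the Hilbert--Schmidt norm on $L^2(\Dref)$ is bounded by a multiple of the norm from $H^{-1}$ to $H_0^1$. Thus $\widehat G\in\calH(\calX)$.
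\end{proof}

\emph{Remark.} For linear elements, and under the regularity hypotheses of~\cite[Section~4.2]{HHKKS}, the finite element terms in (i) are $\calO(h)$ and $\calO(h^2)$, respectively. The bound for $G$ approximates the mean solution for all $f\in L^2(\bbR^d)$ at once, without analyticity; each sample is then a solution operator. Lemma~\ref{lem:holo} is unchanged if $A$ is multiplied by a measurable function of $\bsX$ with positive upper and lower bounds. Parts (i) and (ii) therefore also cover transmission problems whose interface moves with $\bsV$.

\subsection{Lower bounds}

The next theorem shows that ordinary averaging cannot give these rates, that the exponent $2r-1$ cannot be increased, and that Theorem~\ref{thm:sparse} needs a non-degeneracy hypothesis. An \emph{algorithm} is any deterministic method that uses at most $n$ values of $F$, possibly chosen adaptively. It may have full knowledge of the geometry.

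\begin{theorem}\label{thm:lower}
Let $r>1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item There is a problem satisfying {\rm\ref{A1}--\ref{A4}} such that, for all nodes $\bsy^{(i)}$ and all real weights $\omega_i$, the error $e:=\bbE[u]-\sum_{i=1}^n\omega_iu(\cdot,\bsy^{(i)})$ satisfies
\[
\|e\|_{L^1(\bbR^d)}\ge cn^{-2}\qquad\text{and}\qquad\|\nabla e\|_{L^1(\bbR^d)}\ge cn^{-1}.
\]
\item For every geometry satisfying {\rm\ref{A1}} and {\rm\ref{A2}}, every algorithm for $\calM F$ has worst case error at least $cn^{-(2r-1)}$ in $\calY$ on the unit ball of $\calH(\calX)$. The same bound holds for $\bbE[F]$ in $\calX$.
\item There is a geometry satisfying {\rm\ref{A1}} and {\rm\ref{A2}} for which every algorithm for $\calM F$ has worst case error at least $cn^{-(r-1/2)}$ in $L^1(\bbR^d)$ on the unit ball of $\calH(L^1(\Dref))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Dref$ be the unit ball, $f=1$, and $\bspsi_j(\bsX)=c_0j^{-r}\bsX$ with $c_0>0$ small. Then \eqref{eq:suff} holds. The domain $D(\bsy)$ is a ball of radius $R=1+c_06^{-1/2}\sum_jj^{-r}\xi_j$, and $u=(R^2-|\bsx|^2)_+/(2d)$.

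The arcsine density lies in $L^{3/2}$, so a convolution of three such densities is continuous. Hence $R$ has a continuous density. It follows that $\bbE[u]=\Psi(|\bsx|^2)$, where $\Psi''\ge c$ on some interval in $(0,\infty)$.

The weighted sum is piecewise affine in $|\bsx|^2$, with at most $n$ knots. On a subinterval of length $l$ without knots, the $L^1$ errors of $\Psi$ and $\Psi'$ are at least $cl^3$ and $cl^2$. Summing over at most $n+1$ subintervals and using convexity gives (i).

(ii) Let $\bsxi^{(1)},\dots,\bsxi^{(n)}$ be the nodes used for $F=0$. Choose a vertex $\boldsymbol b$ of the polytope
\[
\Big\{\boldsymbol b\in\bbR^{2n}:|b_j|\le j^{-r}\text{ for all }j,\quad\sum_jb_j\xi_j^{(i)}=0\text{ for all }i\Big\}.
\]
At least $n$ of the inequalities are active, so $\ell:=\sum_jb_j\xi_j$ satisfies $\bbE[\ell^2]\ge\frac n2(2n)^{-2r}$. Moreover, $|\ell|\le\varepsilon+\sum_jj^{-r}$ on $\mathscr O$.

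Fix a nonzero $\phi\in C_c^\infty(\Dref)$ with $\phi\ge0$. The functions $\pm\phi\,\ell^2$ have bounded norm in $\calH(\calX)$ and vanish at all nodes, so the algorithm cannot distinguish them. On the other hand,
\[
\int_{\bbR^d}\calM(\phi\,\ell^2)\,\rd\bsx\ge\sigma_{\min}^d\,\|\phi\|_{L^1}\,\bbE[\ell^2]\ge cn^{1-2r}.
\]
Since $\calM(\phi\,\ell^2)$ is supported in a fixed bounded set, the first claim follows. The second follows from $\bbE[\phi\,\ell^2]=\phi\,\bbE[\ell^2]$.

(iii) Enumerate as $\boldsymbol b^{(m)}$, $m\ge1$, the nonzero finitely supported rational sequences with $|b_j|\le j^{-r}$. Put $\ell_m:=\sum_jb_j^{(m)}\xi_j$. Choose smooth functions $\chi_m$ supported in disjoint balls in $\Dref$, such that $\chi_m$ equals a positive constant near the centre $\bsX^{(m)}$ and $\|\chi_m\|_{W^{1,\infty}}\le(2\sum_jj^{-r})^{-1}$. Then
\[
\bsV:=\bsX+\boldsymbol e_1\sum_{m\ge1}\chi_m\ell_m
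\]
satisfies \ref{A1} and \ref{A2}.

Take $\ell$ from (ii) and $F=\pm\phi\,\ell$, where $\phi\ge0$ has integral $1$. Test $\calM(\phi\,\ell)$ against $\operatorname{sign}(x_1-X_1^{(m)})$ and let $\phi$ concentrate at $\bsX^{(m)}$. The limit is
\[
\bbE[\ell\operatorname{sign}\ell_m]\ge\bbE|\ell|-2\,\bbE|\ell-\ell_m| .
\]
The last term can be made arbitrarily small by the choice of $m$. Khintchine's inequality gives $\bbE|\ell|\ge c\,\bbE[\ell^2]^{1/2}\ge cn^{1/2-r}$.
\end{proof}

Parts (ii) and (iii) concern the class $\calH(\calX)$. They are not lower bounds for one fixed Poisson problem.

\section{Examples}\label{sec:5}

\subsection{A square with a random edge}

The experiments in~\cite{HHKKS} use $\Dref=(0,1)^2$ and $\bsV=(X_1,X_2\,a(X_1,\bsy))$, where
\[
a(X_1,\bsy)=1+\sum_{j\ge1}a_j(X_1)\,\xi_j,\qquad a_j(X_1)=\frac{c_0}{\sqrt6}\,j^{-\theta}\cos(j\pi X_1).
\]
Let $\theta>2$ and $0<c_0\sum_jj^{-\theta}<\sqrt6$. Then $a$ takes values in an interval $[a_-,a_+]\subset(0,2)$, and \ref{A1} and \ref{A2} hold with $r=\theta-1$. Lemma~\ref{lem:trig} gives~\eqref{eq:suff} with $\beta=\theta$ and $N=|\eta_2|X_2$, so \ref{A4} holds with $\kappa=r$. For analytic $f$, the Eulerian mean is thus approximated with any order below $2\theta-3$ on sparse grids, and with any order below $\theta-1$ on lattices.

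We now show how to evaluate $\calM$. Write $\calI_\tau\widehat u_h=\sum_\bsmu\phi_\bsmu(\bsX)T_\bsmu(\bsxi)$ in tensor Chebyshev polynomials, and extend each $\phi_\bsmu$ by zero. Let $J_\mu$ denote the Bessel functions of the first kind. The Jacobi--Anger formula gives
\begin{equation}\label{eq:bessel}
p_{\bsmu,m}(X_1):=\bbE\big[T_\bsmu(\bsxi)\,\re^{-\ri\pi ma}\big]=(-1)^m(-\ri)^{|\bsmu|}\prod_{j\ge1}J_{\mu_j}\big(\pi m\,a_j(X_1)\big).
\end{equation}
Up to a factor $1/2$, these are the Fourier coefficients on $(0,2)$ of the signed density of $a$ under the measure $T_\bsmu\,\rd\bsy$. They decay rapidly by~\eqref{eq:decay} below. Therefore
\begin{equation}\label{eq:formula}
\begin{aligned}
(\calM\calI_\tau\widehat u_h)(\bsx)&=\frac12\sum_{m\in\bbZ}\int_{a_-}^{a_+}U_m\Big(x_1,\frac{x_2}\alpha\Big)\re^{\ri\pi m\alpha}\,\rd\alpha,\\
U_m(\bsX)&:=\sum_\bsmu p_{\bsmu,m}(X_1)\,\phi_\bsmu(\bsX).
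\end{aligned}
\end{equation}

\begin{theorem}\label{thm:work}
Let $t$ satisfy~\eqref{eq:t} and let $K$ be a sufficiently large constant. Restrict the sum in~\eqref{eq:formula} to $|m|\le K\log^\theta(2/\tau)$ and the product in~\eqref{eq:bessel} to $j\le s:=\lceil K\tau^{-1/(2r)}\rceil$. This changes the result by $\calO(\tau^{1-t})$ in $H^1(\bbR^2)$. At any point $\bsX$, all retained values $U_m(\bsX)$ can be computed from the sampled solutions with $\calO(\tau^{-t})$ arithmetic operations and evaluations of cosines and Bessel functions.
\end{theorem}

\begin{proof}
Choose $t'\in(1/(2r),t)$. The polynomial $\Delta_\bsnu\widehat u_h$ has at most $\prod_j(\nu_j+1)$ Chebyshev coefficients. Each is a combination of at most $\prod_j(2\nu_j+1)$ samples and has norm at most $C^{k+1}\prod_j(\nu_j+1)$. By~\eqref{eq:stechkin}, the number of indices $\bsmu$, the cost of forming all $\phi_\bsmu(\bsX)$, and $\sum_\bsmu\|\phi_\bsmu\|_{H^1}$ are $\calO(\tau^{-t'})$.

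By Lemma~\ref{lem:trig}, at least $c|m|^{1/\theta}-1$ indices $j$ satisfy $|\pi ma_j|\ge1$. We have $|J_0(z)|\le0.77$ for real $|z|\ge1$, and always $|J_\mu|,|J_\mu'|\le1$ on the real line. Since $\sum_j\|a_j'\|_{L^\infty}<\infty$, we obtain
\begin{equation}\label{eq:decay}
\|p_{\bsmu,m}\|_{W^{1,\infty}(0,1)}\le C(1+|m|)\exp\big(k(\bsmu)-c|m|^{1/\theta}\big).
\end{equation}
Each integral in~\eqref{eq:formula} has $H^1$ norm at most $C\|U_m\|_{H^1}$, and $k(\bsmu)\le C\log(2/\tau)$ by~\eqref{eq:size}. The omitted values of $m$ therefore contribute $\calO(\tau)$ when $K$ is large.

By~\eqref{eq:size}, all supports lie in $\{1,\dots,s\}$, so the omitted factor is $\prod_{j>s}J_0(\pi ma_j)$. From $|1-J_0(z)|\le z^2/4$ and $|J_0'(z)|\le|z|/2$ it differs from $1$ in $W^{1,\infty}$ by at most $Cm^2s^{2-2\theta}\le Cm^2\tau$. The resulting error is $\tau^{1-t'}$ times a power of $\log(2/\tau)$, which is $\calO(\tau^{1-t})$.

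For each $m$, store the partial products of the numbers $J_0(\pi ma_j(X_1))$, $j\le s$, in a binary tree. This costs $\calO(s)$ operations. Each $p_{\bsmu,m}$ then costs $\calO((k+1)\log(2s))$ operations. The total is $\tau^{-t'}$ times a power of $\log(2/\tau)$.
\end{proof}

\subsection{Star-shaped domains and two-point statistics}

Let $\Dref$ be the unit disc, with polar angle $\vartheta$, and let
\[
\bsV(\bsX,\bsy)=\bsX\Big(1+c_0\sum_{j\ge1}j^{-\theta}\big(\xi_{2j-1}\cos j\vartheta+\xi_{2j}\sin j\vartheta\big)\Big).
\]
If $\theta>2$ and $0<\sqrt2\,c_0\sum_jj^{-\theta}<1$, then \ref{A1} and \ref{A2} hold with $r=\theta-1$. We verify the two-point version of \ref{A4} with $\kappa=r$, uniformly up to the diagonal. It implies \ref{A4} itself.

Fix points $\bsX,\bsX'$ and a direction $(\bseta,\bseta')$. Put $P_\pm:=\bseta\cdot\bsX\pm\bseta'\cdot\bsX'$ and $\omega:=(\vartheta-\vartheta')/2$. The projections of the two fluctuations with frequency $j$ form a vector of length $\sqrt6\,c_0\,j^{-\theta}m_j$, where
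\[
m_j^2=P_+^2\cos^2(j\omega)+P_-^2\sin^2(j\omega).
\]
By symmetry we may assume $0\le\omega\le\pi/2$. Put $N:=\max(|P_+|,|P_-|\min(1,M\omega))$. By Lemma~\ref{lem:trig}, at least $M$ frequencies $i\le4M$ have $m_i\ge N/3$. Hence $c_M\ge cM^{-\theta}N$. For $j\ge M$ we have
\[
m_j\le|P_+|+|P_-|\min(1,j\omega)\le2(j/M)N .
\]
The projections with frequency $j\ge M$ are thus at most $C(M/j)^{\theta-1}c_M$, as required. All three parts of Theorem~\ref{thm:main} apply, with any order below $2\theta-3$.

\section{Conclusions}\label{sec:6}

The kink of the physical solution limits every method that averages sampled solutions, but it does not limit the rate at which the Eulerian statistics can be recovered from those samples. Under a non-degeneracy condition, the mean field in $H^1$ and, in the plane, all pointwise moments converge at the rate that is optimal for integrating the smooth pullback. The two-point correlation and the mean Green function do so under the two-point version of the condition.

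Some questions remain open. Assumption~\ref{A4} is designed for globally supported fluctuations and generally fails for wavelet expansions, where few terms are active at each point. We have bounded the cost of the postprocessing only for the model in Theorem~\ref{thm:work}. The results are asymptotic, and we have not tested the methods numerically.

\appendix
\section{Technical results}\label{sec:tech}

\begin{lemma}\label{lem:sum}
Let $\alpha<1$, $\beta>1$, $\gamma>0$ and $K\ge1$. Then
\[
\sum_{\bsnu\in\mathscr F}K^k\,k^{\alpha k}\prod_{j\in\supp(\bsnu)}j^{-\beta}(1+\nu_j)^2\,\re^{-\gamma\sqrt{\nu_j}}<\infty .
\]
The same holds for the sum over finitely supported integer vectors, with $|h_j|$ in place of $\nu_j$.
\end{lemma}

\begin{proof}
Put $L:=\sum_{j\ge1}j^{-\beta}\sum_{m\ge1}(1+m)^2\re^{-\gamma\sqrt m}$. The terms with a given $k$ sum to at most
\[
\frac{(KL)^kk^{\alpha k}}{k!}\le(\re KL)^k\,k^{(\alpha-1)k},
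\]
which is summable in $k$. Allowing signs replaces $K$ by $2K$.
\end{proof}

\begin{lemma}\label{lem:trig}
Let $M\in\bbN$. For every $\omega\in\bbR$, at least $M$ positive integers $i\le4M$ satisfy $|\cos i\omega|\ge1/2$. For every $\omega\in[0,\pi/2]$, at least $M$ positive integers $i\le3M$ satisfy $|\sin i\omega|\ge\min(1,M\omega)/3$.
\end{lemma}

\begin{proof}
If $|\cos i\omega|<1/2$, then $|\cos2i\omega|>1/2$. The pairs $\{i,2i\}$ with odd $i<2M$ are disjoint, which proves the first claim.

If $M\omega\le\pi/4$, then $\sin i\omega\ge2M\omega/\pi$ for $M<i\le2M$. Otherwise $l:=\lceil\pi/(4\omega)\rceil$ satisfies $l\le M$ and $l\omega\in[\pi/4,\pi/2]$. For each $i\le2M$, at least one of $|\sin i\omega|$ and $|\sin(i+l)\omega|$ is then at least $\sin(\pi/8)>1/3$. Each integer occurs in at most two of these $2M$ pairs, which proves the second claim.
\end{proof}

\end{document}
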